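# Large deviations of energy transport in conformal field theory: the true rate function and a sharp univalence criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawędzki and Kozłowski conjectured that the energy transferred across a smooth temperature kink in a unitary conformal field theory obeys a large deviation principle with the Bernard–Doyon rate function. We prove a full large deviation principle for every such kink and every central charge. The rate function is not the conjectured one. It agrees with it only for currents smaller in modulus than the mean current, and it vanishes identically above the mean. We then determine when the Bernard–Doyon generating function is correct: exponential moments exist exactly as far as an explicit diffeomorphism continues univalently into a strip. For a tanh temperature profile of width $\ell$, it is correct on its whole domain if and only if $\pi\ell\,k_B\Delta T\ge\hbar v$.

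## 1. Introduction

### The problem and previous results

Fix a unitary $(1+1)$-dimensional CFT with central charge $c>0$, and set $\hbar=k_B=v=1$. A *profile* is a smooth function $\beta>0$ on $\mathbb R$ such that $\beta'$ is a Schwartz function and
$$0<\beta_L=\beta(-\infty)<\beta_R=\beta(+\infty).$$
It is a *kink* if $\beta'$ has compact support. Put $\Delta\beta=\beta_R-\beta_L$.

Gawędzki and Kozłowski [GK1] prepare the state proportional to $e^{-G}$, where $G=\int\beta(x)\mathcal E(x)\,dx$ and $\mathcal E$ is the energy density. They measure $G$ at times $0$ and $t$. Let $\Sigma_t$ be the difference of the two outcomes, in the infinite-volume limit. The transferred energy is $\Sigma_t/\Delta\beta$.

For the related partitioning protocol, Bernard and Doyon [BD] derived the universal scaled cumulant generating function
$$\Lambda(\theta)=\frac{\pi c}{12}\left[\frac1{\beta_L-\theta\Delta\beta}+\frac1{\beta_R+\theta\Delta\beta}-\frac1{\beta_L}-\frac1{\beta_R}\right],\qquad -1-\theta_{\rm BD}<\theta<\theta_{\rm BD}:=\frac{\beta_L}{\Delta\beta}.$$
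Let $I_{\rm BD}$ be its Legendre transform, and let $m=\Lambda'(0)>0$.

The paper [GK1] computes the characteristic function of $\Sigma_t$ for kinks. Its stated original motivation, left as a conjecture, was to prove that $\Sigma_t/t$ satisfies a large deviation principle (LDP) with rate $I_{\rm BD}$. The strongest subsequent result I know is [GK2]. It proves, for monotone kinks, that
$$t^{-1}\log\mathbb E\,e^{is\Sigma_t}\to\Lambda(is)\qquad\text{for real }s,$$
and presents this as completing the proof of the conjecture. That limit theorem is correct, but convergence at real $s$ does not control exponentially small probabilities.

Related phenomena are known in other models. Benoist, Panati and Raquépas [BPR] showed that poor ultraviolet regularity produces heavy tails in two-time measurement statistics of quasi-free systems. Van Zon and Cohen [ZC] found affine pieces in a classical rate function for heat.

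### New results

**Theorem 1.** *For every kink and every unitary central charge, $\Sigma_t/t$ satisfies the LDP on $\mathbb R$ with speed $t$ and rate function*
$$I(x)=\begin{cases}-x,&x\le -m,\\ I_{\rm BD}(x),&|x|\le m,\\ 0,&x\ge m.\end{cases}$$

Since $I(x)<I_{\rm BD}(x)$ for $|x|>m$, the conjecture is false for every profile for which it was made. Every current above the mean has only subexponentially small probability.

To state what governs the exponential moments, write $S(w)=\{|\operatorname{Im}z|<w/2\}$. Call an increasing diffeomorphism $\phi$ of $\mathbb R$ *admissible* if $\phi'-1$ is a Schwartz function. Section 2 attaches a probability law $\mu_\phi$ to each admissible $\phi$. Put
$$h(x)=\int_0^x\frac{dx'}{\beta(x')},\qquad \phi_t(y)=h\big(h^{-1}(y)+t\big),$$
and let $\check\phi_t$ be the same map for the reflected function $\beta(-x)$. Up to a bounded constant, $\Sigma_t$ is the sum of two independent chiral parts with laws $\mu_{\phi_t}$ and $\mu_{\check\phi_t}$.

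**Theorem 2.** *Let $\phi$ be admissible. Let $\theta(\phi)$ be the supremum of the $\theta>0$ for which $\phi$ extends to a univalent map $S(\theta)\to S(1+\theta)$, with $\sup\emptyset=0$. Then $\int e^{\theta\sigma}\mu_\phi(d\sigma)$ is finite for $0\le\theta<\theta(\phi)$ and infinite for $\theta>\theta(\phi)$.*

In particular, for a kink $\mathbb E\,e^{\theta\Sigma_t}=\infty$ for all $\theta,t>0$.

Call a profile *tame* if for each $w$ there is $R$ such that $\beta$ extends to a bounded holomorphic function on $S(w)\cap\{|\operatorname{Re}x|>R\}$. Kinks are tame. Let $\theta_*\ge0$ be the supremum of the $\theta>0$ for which there are univalent extensions
$$h:S(\beta_R\theta)\to S(1+\theta),\qquad h^{-1}:S(\theta)\to S\big(\beta_L(1+\theta)\big).\tag{1}$$

**Theorem 3.** *For a tame profile, $\theta_*\le\theta_{\rm BD}$ and*
$$\lim_{t\to\infty}\frac1t\log\mathbb E\,e^{\theta\Sigma_t}=\begin{cases}\Lambda(\theta),&-1-\theta_*<\theta<\theta_*,\\ +\infty,&\theta\notin[-1-\theta_*,\theta_*].\end{cases}$$
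*If $\theta_*=\theta_{\rm BD}$, then $\Sigma_t/t$ satisfies the LDP with rate $I_{\rm BD}$. For the profile*
$$\frac1{\beta(x)}=\frac{\tau_L+\tau_R}2-\frac{\tau_L-\tau_R}2\tanh\frac x\ell,\qquad \tau_L>\tau_R>0,$$
*one has $\theta_*=\theta_{\rm BD}\min\{1,\ \pi\ell(\tau_L-\tau_R)\}$.*

When $0<\theta_*<\theta_{\rm BD}$, Theorem 3 gives the rate $I_{\rm BD}$ on $|x|<\Lambda'(\theta_*)$. I do not determine the rate outside that interval in this case. All results concern the continuum protocol of [GK1], and they do not contradict the Bernard–Doyon cumulants.

**Conventions.** $\operatorname{Sch}$ is the Schwarzian derivative, $\hat f(p)=\int e^{ipx}f(x)\,dx$, and $\|f\|_*=\|f\|_{L^1}+\|f\|_{L^2}+\|f''\|_{L^2}$. We often use the *two-constants theorem*: a holomorphic function bounded by $M$, and by $\varepsilon$ on a boundary interval of harmonic measure $\omega(z)$, is bounded at $z$ by $M^{1-\omega(z)}\varepsilon^{\omega(z)}$.

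## 2. The law of the transferred energy

### Conformal welding

Call a family of increasing diffeomorphisms $g$ of $\mathbb R$ *bounded* if $g-\mathrm{id}$, $1/g'$ and each derivative of $g$ are uniformly bounded. For such $g$, glue the strip $0\le\operatorname{Im}z\le1$ by $x\sim g(x)+i$. Let $X_g$ uniformize the resulting surface onto $\mathbb C/i\mathbb Z$, with
$$X_g(g(x)+i)=X_g(x)+i,\qquad X_g(0)=0.$$
On $\mathbb R$ put $Q_g=\operatorname{Sch}(e^{2\pi X_g})=\operatorname{Sch}X_g-2\pi^2X_g'^2$.

**Lemma 1.** *On a bounded family, $Q_g$ is uniformly bounded. If $g_n\to g$ locally uniformly within such a family, then $Q_{g_n}\to Q_g$ locally uniformly.*

*Proof.* The map $x+iv\mapsto(1-v)x+vg(x)+iv$ identifies $\mathbb C/i\mathbb Z$ with the glued surface and has uniformly bounded dilatation. Hence $X_g$ exists and is unique, and the $X_g$ form a normal family on the closed strip. Every limit of $X_{g_n}$ solves the welding problem for $g$, so $X_{g_n}\to X_g$.

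Extend $X_g$ slightly below the real axis by
$$X_g(x+iv)=X_g\Big(i+\sum_{j=0}^6g^{(j)}(x)\frac{(iv)^j}{j!}\Big)-i.$$
On a uniform neighbourhood of $\mathbb R$ this is a quasiconformal map whose Beltrami coefficient is uniformly bounded in $C^5$. Interior Schauder estimates upgrade the convergence to $C^3_{\rm loc}$. A homeomorphic solution of such an equation has nonzero Jacobian [AIM], so $X_g'\ne0$ and $Q_{g_n}\to Q_g$. Applying this to translates and using Arzelà–Ascoli gives the uniform bound. ∎

For admissible $\phi$ and real $s$ put
$$\xi=\phi'\circ\phi^{-1}-1,\qquad \rho_s(x)=\phi(\phi^{-1}(x)+s),\qquad g_s=\rho_s-s.$$
Thus $\rho_s$ is the flow of $1+\xi$. Define $F_\phi$, which depends only on $\xi$, by
$$F_\phi(0)=0,\qquad F_\phi'(s)=-\frac i{24\pi}\int\xi\,Q_{g_s}\,dx.\tag{2}$$

The main formula of [GK1, §7.3], after rescaling and the change $x\to-x$, states that for a kink
$$\mathbb E\,e^{is\Sigma_t}=\exp c\big(F_{\phi_t}(s)+F_{\check\phi_t}(s)+ib_ts\big).\tag{3}$$
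Here $b_t=-\frac1{24\pi}\int(\beta(x+t)+\beta(x-t)-2\beta(x))\operatorname{Sch}h\,dx$ is bounded in $t$.

### An operator model

We use standard facts from [FH1, FH2] about the vacuum Virasoro representation. It is unitary for every $c\ge1$ and for the discrete series. Let $\Omega$ be the vacuum and $\Theta(u)$ the stress tensor on the light ray. Set
$$T(x)=(2\pi u)^2\Theta(u)+\frac{\pi c}{12},\qquad u=e^{2\pi x}.$$
The dilation generator $K_0=2\pi\int u\,\Theta(u)\,du$ annihilates $\Omega$ and translates $T$. For $T$, the vacuum is the thermal state at inverse temperature $1$:
$$\langle\Omega,T(x)\Omega\rangle=\frac{\pi c}{12},\qquad \|T(f)\Omega\|^2=\Big|\frac{\pi c}{12}\hat f(0)\Big|^2+\frac c{48\pi^2}\int\frac{p(p^2+4\pi^2)}{1-e^{-p}}|\hat f(p)|^2dp.\tag{4}$$
In particular $\|T(f)\Omega\|\le C\|f\|_*$.

Suppose $\xi$ has compact support. Then $K=K_0+T(\xi)$ is, up to a constant, the stress tensor smeared with a smooth vector field on the circle. It is essentially self-adjoint, $e^{isK}$ preserves the smooth vectors, and
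$$e^{isK}T(x)e^{-isK}=\rho_s'(x)^2\,T(\rho_s(x))-\frac c{24\pi}\operatorname{Sch}\rho_s(x).\tag{5}$$
So $e^{-isK_0}e^{isK}$ implements $g_s$. The welding Ward identity of [FH2, §3.1], whose proof uses only this transformation law, reads
$$\langle\Omega,e^{isK}T(x)\Omega\rangle=-\frac c{24\pi}Q_{g_s}(x)\,\langle\Omega,e^{isK}\Omega\rangle.$$
Since $K\Omega=T(\xi)\Omega$, integration in $s$ gives
$$\langle\Omega,e^{isK}\Omega\rangle=e^{cF_\phi(s)}.\tag{6}$$

For general admissible $\phi$, approximate $\xi$ in Schwartz space by compactly supported functions. Lemma 1 and Lévy's continuity theorem show that $e^{cF_\phi}$ is still the characteristic function of a probability law. This defines $\mu_\phi=\mu^c_\phi$. In the same way, (3) defines $\Sigma_t$ for every profile, as the weak limit over approximating kinks.

### Absence of zeros

The next lemma exploits the freedom to vary $c$.

**Lemma 2.** *The interval $D=\{\theta:\int e^{\theta\sigma}d\mu_\phi^c<\infty\}$ does not depend on $c$. The function $F_\phi$ continues holomorphically to $\{-\operatorname{Im}s\in\operatorname{int}D\}$, and there $\int e^{is\sigma}d\mu^c_\phi=e^{cF_\phi(s)}$.*

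*Proof.* An exponential moment of a convolution is finite exactly when it is finite for each factor. For a large integer $N$,
$$\mu^c*\mu^{N-c}=(\mu^1)^{*N},\qquad (\mu^c)^{*N}=\mu^1*\mu^{Nc-1}.$$
This proves the first claim.

Let $\Phi_c$ be the Fourier transform of $\mu^c$. The identity $\Phi_{1+1/n}^{\,n}=\Phi_1^{\,n+1}$ holds on $\mathbb R$, hence in the strip. The order of a zero of $\Phi_1$ would therefore be divisible by every $n$. So $\Phi_1$ has no zeros. Its logarithm continues $F_\phi$, and $\Phi_c=e^{cF_\phi}$ by uniqueness of continuation. ∎

We also need the fluctuation relation
$$\mathbb P(-\Sigma_t\in d\sigma)=e^{-\sigma}\,\mathbb P(\Sigma_t\in d\sigma).\tag{7}$$
For $c=1$ it is proved in finite volume in [GK1, §5.2], and it passes to weak limits. The characteristic function for $c=1$ is then invariant under $s\mapsto i-s$, and by Lemma 2 it has no zeros on $0\le\operatorname{Im}s\le1$. Its logarithm is invariant too, because the symmetry fixes $i/2$. Multiplying the logarithm by $c$ gives (7) in general.

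### The central window

**Lemma 3.** *For every profile, locally uniformly for real $s$,*
$$\frac1tF'_{\phi_t}(s)\to\frac d{ds}\frac{\pi/12}{\beta_R+is\Delta\beta},\qquad \frac1tF'_{\check\phi_t}(s)\to\frac d{ds}\frac{\pi/12}{\beta_L-is\Delta\beta}.\tag{8}$$
*The two chiral parts, divided by $t$, converge in probability to constants $m_1,m_2$ with $m_1+m_2=m$. Moreover,*
$$t^{-1}\log\mathbb E\,e^{\theta\Sigma_t}\to\Lambda(\theta)\qquad(-1\le\theta\le0).\tag{9}$$

For monotone kinks, (8) is the limit obtained in [GK2].

*Proof.* We have $\xi(h(x))=\beta(x-t)/\beta(x)-1$. For bounded $s$ and all $t$, the maps $g_s$ form a bounded family. A change of variables gives
$$\frac1t\int\xi\,Q_{g_s}=\int\frac{\beta(tw-t)-\beta(tw)}{\beta(tw)^2}\,Q_{g_s}(h(tw))\,dw.$$
By Lemma 1, the range $w\notin[0,1]$ contributes $O(1/t)$.

For $0<w<1$, the map $g_s$ recentred at $h(tw)$ converges to translation by $-s\Delta\beta/\beta_R$. The uniformizing map of this translation is $z/(1+is\Delta\beta/\beta_R)$. Lemma 1 and dominated convergence give the first limit, also along sequences $s_t\to s$. The second limit follows by reflection. Evaluating the characteristic functions at $s/t$ gives the convergence in probability.

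By (7) and Lemma 2, $\exp(t^{-1}\log\mathbb E\,e^{is\Sigma_t})$ is holomorphic and bounded by $1$ on $0<\operatorname{Im}s<1$. On real intervals it converges uniformly to $e^{\Lambda(is)}$, which is also bounded on this strip. The two-constants theorem, applied to the difference, gives (9) for $-1<\theta<0$. At the endpoints both sides vanish. ∎

## 3. Proof of Theorem 1

The main step is the following lower bound. The stress tensors adapted to $K$ and to $K_0$ coincide to the left of the kink. We show that an exponentially deep gap in the distribution would force them to coincide slightly beyond that point. The harmonic-measure step is the one behind Beurling's gap theorem [Ko].

**Proposition 4.** *Let $\beta$ be a kink, let $0<3\varepsilon<a$, and put $J_t=t[m_1+a-2\varepsilon,\ m_1+a+2\varepsilon]$. Then $t^{-1}\log\mu_{\phi_t}(J_t)\to0$.*

*Proof.* Translate $\beta$ so that $\min\operatorname{supp}\beta'=0$. Put $\phi(y)=\phi_t(y-t/\beta_L)$, which has the same $\xi$ and $K$ as $\phi_t$. For $y\le t/\beta_L$ we have
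$$\phi(y)=\phi_\infty(y):=h(\beta_Ly).$$
The map $\phi_\infty$ is the identity on $(-\infty,0]$, but on no larger half-line.

Define
$$T_1(y)=\phi'(y)^2\,T(\phi(y))-\frac c{24\pi}\operatorname{Sch}\phi(y).$$
By (5) and the chain rule, $e^{isK}T_1(y)e^{-isK}=T_1(y+s)$. By (4), $\|T_1(f)\Omega\|\le C\|f\|_*$ uniformly in $t$. In particular this vector is defined for all Schwartz $f$.

Let $E$ be the spectral measure of $K$. If the proposition fails, then (6) gives $\delta>0$ such that
$$\|E(J_t)\Omega\|\le e^{-\delta t}\tag{10}$$
along a sequence $t\to\infty$. We work along this sequence.

Choose a smooth $\eta$ supported in $(-\varepsilon,\varepsilon)$ and equal to $1$ near $0$. Write
$$\chi_t=\eta(K/t-m_1)\Omega=\int k_t(s)e^{isK}\Omega\,ds.$$
The norm $\|k_t\|_{L^1}$ does not depend on $t$, and $\chi_t\to\Omega$ by Lemma 3. Consider the distributions
$$M_t(f)=\langle\chi_t,\,T_1(f)\Omega-T(f)\Omega\rangle.$$
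They vanish on $(-\infty,0)$ and satisfy $|M_t(f)|\le C\|f\|_*$. On compactly supported test functions they converge to
$$M_\infty=-\frac c{24\pi}\Big(\operatorname{Sch}e^{2\pi\phi_\infty(y)}-\operatorname{Sch}e^{2\pi y}\Big).$$
By uniqueness for the Schwarzian differential equation,
$$M_\infty\text{ does not vanish identically on }(-\infty,r)\text{ for any }r>0.\tag{11}$$

*Step 1: $M_t$ has a frequency gap.* Covariance gives $\langle\chi_t,T_1(f)\Omega\rangle=\langle w(\bar f),\Omega\rangle$, where
$$w(f)=\int k_t(s)\,e^{isK}\,T_1(f(\cdot+s))\Omega\,ds,\qquad\|w(f)\|\le C\|f\|_*.$$
The $K$-spectrum of $w(f)$ lies in $\operatorname{supp}\hat k_t+\operatorname{supp}\hat f$. Indeed, for a Schwartz function $j$,
$$\hat j(K)w(f)=\int e^{iuK}T_1(f^u)\Omega\,du,\qquad \widehat{f^u}(p)=\frac{\hat f(p)}{2\pi}\int e^{-iqu}\,\hat j(q)\,\hat k_t(q-p)\,dq,$$
and $f^u=0$ when $\operatorname{supp}\hat j$ misses that set.

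Now let $\operatorname{supp}\hat f\subset-t[a-\varepsilon,a+\varepsilon]$. Then $w(\bar f)=E(J_t)w(\bar f)$, so (10) gives
$$|\langle\chi_t,T_1(f)\Omega\rangle|\le Ce^{-\delta t}\|f\|_*.$$
The thermal factor in (4) gives $\|T(f)\Omega\|\le Ce^{-(a-\varepsilon)t/2}\|f\|_*$. Hence, for some $\delta_1>0$ and all such $f$,
$$|M_t(f)|\le Ce^{-\delta_1t}\|f\|_*.\tag{12}$$

*Step 2: the gap moves the edge of the support.* Fix $f_0\in C_c^\infty(-\infty,0)$ and put
$$A_t(y)=M_t(f_0(\cdot-y)),\qquad B_t(p)=\int A_t(y)\,e^{-y^2-ipy}\,dy.$$
The functions $A_t$ are uniformly bounded, vanish for $y\le0$, and converge pointwise to the function $A_\infty$ built from $M_\infty$. So the $B_t$ are holomorphic and uniformly bounded on $\operatorname{Im}p\le0$, and they converge to the corresponding $B_\infty$.

For real $p$ we have $B_t(p)=M_t(f_p)$, where
$$\hat f_p(q)=\sqrt\pi\,\hat f_0(q)\,e^{-(q-p)^2/4}.$$
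Let $p\in L_t:=-t[a-\varepsilon/2,a+\varepsilon/2]$. Cutting $\hat f_p$ off smoothly to $-t[a-\varepsilon,a+\varepsilon]$ changes $f_p$ by $O(e^{-\delta_1t})$ in $\|\cdot\|_*$, because the discarded tail is Gaussian. So (12) gives $|B_t|\le Ce^{-\delta_1t}$ on $L_t$.

Seen from a fixed $p$ in the lower half-plane, $L_t$ has harmonic measure $(\kappa+o(1))|\operatorname{Im}p|/t$, where
$$\kappa=\frac1\pi\Big(\frac1{a-\varepsilon/2}-\frac1{a+\varepsilon/2}\Big)>0.$$
Apply the two-constants theorem and let $t\to\infty$:
$$|B_\infty(p)|\le Ce^{-r|\operatorname{Im}p|},\qquad r=\kappa\delta_1.$$
By the Paley–Wiener theorem, $A_\infty$ vanishes on $(-\infty,r)$. The number $r$ does not depend on $f_0$, so $M_\infty$ vanishes on $(-\infty,r)$. This contradicts (11). ∎

*Proof of Theorem 1.* Since $\Lambda(-1-\theta)=\Lambda(\theta)$, we have
$$I(x)=\sup_{-1\le\theta\le0}\big(\theta x-\Lambda(\theta)\big).$$
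This function is continuous and nonincreasing. Chebyshev's inequality and (9) give
$$\limsup_{t\to\infty} t^{-1}\log\mathbb P(\Sigma_t\le tx)\le-I(x).$$
This proves the upper bound for closed sets that are bounded above. On any other closed set $\inf I=0$, and the upper bound is trivial.

For the lower bound it suffices, by continuity of $I$, to treat small neighbourhoods of points $x\ne\pm m$.

- If $|x|<m$, write $x=\Lambda'(\theta)$ with $-1<\theta<0$. By (9), the law of $\Sigma_t/t$ tilted by $e^{\theta\Sigma_t}$ concentrates at $x$. Undoing the tilt gives the bound $-I(x)$, as in the Gärtner–Ellis theorem [DZ, §2.3].
- If $x>m$, apply Proposition 4 with $a=x-m$ to the first chiral part and the law of large numbers to the second. Independence gives the bound $0$.
- If $x<-m$, the previous case and (7) give the bound $x=-I(x)$. ∎

## 4. Proof of Theorem 2

We first record an elementary fact.

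**(E)** *If an admissible $\phi$ extends holomorphically to a map $S(\theta)\to S(1+\theta)$, then*
$$|\operatorname{Im}\phi(y)|\le(1+1/\theta)\,|\operatorname{Im}y|.$$
*On each closed substrip, all derivatives of $\phi$ are bounded, $\phi'-1$ decays rapidly, and $\phi(y)-y$ tends to real constants at both ends.*

The inequality is the maximum principle for the bounded harmonic function $\operatorname{Im}\phi$. Gradient estimates bound the derivatives. The two-constants theorem, on rectangles of unit length, transfers the decay from the real axis.

### Univalence implies finiteness

Suppose $\phi:S(\theta_1)\to S(1+\theta_1)$ is univalent. Fix $0<\theta_0<\theta_1$ and put $r=(\theta_1-\theta_0)/(4+4\theta_1)$. For $\theta=-\operatorname{Im}s$ in a small neighbourhood of $[0,\theta_0]$, define on $S(2r)$
$$p_s^-(y)=\phi(y-s/2),\qquad p_s^+(y)=\phi(y+s/2)-s+i.$$
Both maps are univalent. By (E), their images lie respectively below and above the line $\operatorname{Im}z=(1+\theta)/2$.

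Let $\mathcal Z_s$ be the region between the curves $p_s^\pm(\mathbb R)$, glued by $p_s^-(y)\sim p_s^+(y)$. The variable $y\in S(2r)$ is an injective holomorphic coordinate around the seam. For real $s$, this is the surface of Section 2 with $g=g_s$.

To compare $s$ with a nearby $s_0$, take a cutoff $\eta$ supported in $(-r/2,r/2)$ and equal to $1$ near $0$. Define
$$q_s(z)=z+\eta(\operatorname{Im}y)\big(p_s^\pm(y)-z\big)\quad\text{for }z=p_{s_0}^\pm(y),$$
and $q_s(z)=z$ elsewhere. By (E) and univalence, $\phi'$, $1/\phi'$ and $\phi''$ are bounded on closed substrips. So $q_s$ is uniformly $C^1$-close to the identity.

It therefore induces a quasiconformal map $\mathcal Z_{s_0}\to\mathcal Z_s$. This map is conformal near the seam, and its Beltrami coefficient is holomorphic in $s$. By connectedness in $s$, every $\mathcal Z_s$ is conformally $\mathbb C^\times$.

Let $Y_s(y)$ be the uniformizing map onto $\mathbb C^\times$ in the seam coordinate, normalized so that $Y_s(0)=1$ and the left end goes to $0$. By the Ahlfors–Bers theorem on holomorphic dependence [AB], $Y_s(y)$ is holomorphic in $(s,y)$ for $y$ near $\mathbb R$. For real $s$, the chain rule turns (2) into
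$$F_\phi'(s)=-\frac i{24\pi}\int_{\mathbb R}\Big(1-\frac1{\phi'(y-s/2)}\Big)\big(\operatorname{Sch}Y_s-\operatorname{Sch}p_s^-\big)(y)\,dy.$$
Both $Y_s$ and $p_s^-$ are univalent on $S(2r)$. The Kraus–Nehari inequality [Le] bounds each Schwarzian on $\mathbb R$ by $6/r^2$. The integral thus continues $F'_\phi$ to a neighbourhood of $-\theta_0\le\operatorname{Im}s\le0$, with
$$|F_\phi'(s)|\le\frac1{2\pi r^2}\int_{\mathbb R}\Big|1-\frac1{\phi'(y+i\theta/2)}\Big|\,dy.\tag{13}$$
A characteristic function that continues holomorphically along the segment $[0,-i\theta_0]$ has a finite exponential moment at $\theta_0$ [Lu, Ch. 7]. This proves the first half of Theorem 2.

### Finiteness implies univalence

Assume $\int e^{2a\sigma}d\mu_\phi<\infty$ with $a>0$. We show that $\phi$ extends to a univalent map $S(2a)\to S(1+2a)$. By Lemma 2 we may take $c=1$ and use the complex free fermion [PS].

Its fields $\psi(\gamma)$ are bounded and linear in $\gamma\in L^2(\mathbb R,du)$, with $\{\psi(\gamma)^*,\psi(\gamma')\}=\langle\gamma,\gamma'\rangle$. Let $W$ be the Hardy space of the upper half-plane and $P$ the projection onto it. Then $\psi(w)\Omega=0$ for $w\in W$, and $\psi(v)^*\Omega=0$ for $v\in W^\perp$. For compactly supported $\xi$,
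$$e^{isK}\psi(\gamma)e^{-isK}=\psi(V_s\gamma),\tag{14}$$
where $V_s$ is the action of the flow on half-densities.

This extends to every admissible $\phi$. Take compactly supported $\xi_n\to\xi$ in Schwartz space. Duhamel's formula, (4) and (5) give
$$\|e^{isK_n}\Omega-e^{isK_{n'}}\Omega\|\le C\|\xi_n-\xi_{n'}\|_*$$
for bounded $s$. The one-particle groups converge strongly, and $\Omega$ is cyclic for the fields. So $e^{isK_n}$ converges strongly to a continuous unitary group $e^{isK}$ satisfying (6) and (14).

Use the coordinate $y$ given by $u=e^{2\pi\phi(y)}$ on $u>0$, and by $u=-e^{2\pi y}$ on $u<0$. The one-particle space becomes $L^2(\mathbb R)\oplus L^2(\mathbb R)$, with $V_s\gamma=\gamma(\cdot-s)$. Up to a constant phase in the second component, $W$ consists of the vectors
$$\gamma_f=\big(Uf,\ f(\cdot+i/2)\big),\qquad Uf=\sqrt{\phi'}\;f\circ\phi,$$
where $f$ ranges over the Hardy space of $0<\operatorname{Im}z<1/2$. Let $\Pi_R$ project onto the frequencies $p>R$ of the first component.

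*Step 1: $\|\Pi_RP\|\to0$ as $R\to\infty$.* Up to a constant factor, $U\Pi_0U^*-\Pi_0$ has kernel
$$\frac{\sqrt{\phi'(y)\phi'(y')}}{\phi(y)-\phi(y')}-\frac1{y-y'}.$$
For $|y-y'|\le1$ it is bounded by $C\sup_{|x-y|\le1}|\phi''(x)|$. For $|y-y'|\ge1$, with $d=|\phi'-1|$, it is bounded by
$$C\,\frac{d(y)+d(y')}{|y-y'|}+\frac C{|y-y'|^2}\Big|\int_y^{y'}d\,\Big|.$$
So the kernel is square integrable, and $\Pi_0U(1-\Pi_0)$ is compact.

Let $\|\gamma_f\|=1$, and split $f$ into the frequency ranges $p\le0$, $0<p\le\sqrt R$ and $p>\sqrt R$. The first part contributes $o(1)$ to $\|\Pi_RUf\|$, uniformly in $f$, by compactness. The second contributes $O(R^{-1/2})$, because its image under $U$ has a derivative of norm $O(\sqrt R)$. The third contributes at most $e^{-\sqrt R/2}$, because $\|f(\cdot+i/2)\|\le1$.

*Step 2: the subspace $V_sW$ continues in $s$.* On the rectangle
$$\mathcal R=\{|\operatorname{Re}s|\le1,\ -a\le\operatorname{Im}s\le0\},$$
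the vector $\Omega_s=e^{isK}\Omega$ is continuous, and holomorphic in the interior. By Lemma 2, $\langle\Omega,\Omega_s\rangle\ne0$ there. Define $Z_s:W\to W^\perp$ by
$$\langle v,Z_sw\rangle=-\frac{\langle\psi(w)^*\psi(v)\Omega,\ \Omega_s\rangle}{\langle\Omega,\Omega_s\rangle}.$$
For orthonormal bases of $W$ and $W^\perp$, the vectors $\psi(w_j)^*\psi(v_k)\Omega$ are orthonormal. So $Z_s$ is Hilbert–Schmidt, continuous on $\mathcal R$ and holomorphic inside.

Put $N_s=1-(1+Z_s)P$. For real $s$ and $\gamma\in W$, (14) gives $\psi(V_s\gamma)\Omega_s=0$. Pairing this with $\psi(v)\Omega$ for $v\in W^\perp$ yields
$$N_sV_s\gamma=0.\tag{15}$$

*Step 3: individual vectors continue.* Let $f$ belong to the Hardy space of $0<\operatorname{Im}z<a+1/2$. Then $V_s(1-\Pi_R)\gamma_f$ continues to $\mathcal R$. Indeed, its first component has frequencies $p\le R$, and its second component is $f(\cdot-s+i/2)$.

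By Step 1, for large $R$ the operator
$$\Pi_RN_s\Pi_R=\Pi_R-\Pi_R(1+Z_s)P\,\Pi_R$$
is invertible on the range of $\Pi_R$, for all $s\in\mathcal R$. For real $s$, (15) gives
$$V_s\Pi_R\gamma_f=-(\Pi_RN_s\Pi_R)^{-1}\,\Pi_RN_sV_s(1-\Pi_R)\gamma_f.$$
The right side continues to $\mathcal R$. Hence $V_s\gamma_f$ does too, and (15) persists. On bounded frequency sets the continuation must be multiplication by $e^{ips}$, so $e^{ap}\widehat{Uf}\in L^2$. Thus $Uf$ extends holomorphically to $0<\operatorname{Im}y<a$. If $f$ is real on $\mathbb R$, then $Uf$ extends to $S(2a)$.

*Step 4: $\phi$ continues.* Take $f=e^{-z^2}$, $ze^{-z^2}$ and $e^{z-z^2}$. Quotients of the three functions $Uf$ show that $\phi$ and $e^\phi$ are both meromorphic on $S(2a)$. So $\phi$ has no poles. Also $\sqrt{\phi'}=e^{\phi^2}U(e^{-z^2})$ is holomorphic, so every zero of $\phi'$ has even order.

Next take $f=1/(z-z_0)$ with $\operatorname{Im}z_0\notin[0,a+1/2]$. Then $\sqrt{\phi'}/(\phi-z_0)$ is holomorphic on $0<\operatorname{Im}y<a$. A zero of $\phi-z_0$ of order $n$ would give a pole of order $(n+1)/2$. So $\phi$ omits all these $z_0$. By the open mapping theorem,
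$$0<\operatorname{Im}\phi(y)<a+\tfrac12\qquad\text{for }0<\operatorname{Im}y<a.$$
By reflection, $\phi$ maps $S(2a)$ into $S(1+2a)$, and (E) applies.

*Step 5: $\phi$ is injective.* If $\phi$ is injective with nonzero derivative on a closed substrip, then it is injective on a slightly wider strip. This follows from compactness and the behaviour at the ends in (E). It applies in particular to the real axis.

Suppose that the maximal strip of univalence is $S(2b)$ with $0<b<a$. The derivative $\phi'$ has no zero on its boundary, since a zero of order at least two would destroy injectivity on an adjacent half-disc. So two distinct points $y_1,y_2$ of the closed strip have the same image. By the open mapping theorem both lie on the boundary. By Step 4 they lie on the same line, say $\operatorname{Im}y=b$.

The images of small lower half-discs at such points are disjoint. Therefore there is no third such point, and $\phi'(y_1)/\phi'(y_2)=-\kappa$ for some $\kappa>0$.

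For $y\in\mathbb R+ib$ consider
$$\Gamma(z_0)=\Big(\frac{\sqrt{\phi'(y)}}{\phi(y)-z_0},\ \frac1{y+i/2-z_0}\Big)\in L^2\oplus L^2.$$
This vector is holomorphic in $z_0$ on the connected open set $\{\operatorname{Im}z_0<0\}\cup\phi(S(2b))$. Indeed, that set avoids the curve $\phi(\mathbb R+ib)$, and by (E) it avoids the line $\operatorname{Im}z_0=b+1/2$.

By Step 3, $N_{-ib}\Gamma(z_0)=0$ when $\operatorname{Im}z_0<0$, and hence on the whole set. Thus $\Gamma=(1+Z_{-ib})P\Gamma$. Step 1 and the compactness of $Z_{-ib}$ give
$$\|\Pi_R\Gamma(z_0)\|\le\varepsilon_R\|\Gamma(z_0)\|,\qquad\varepsilon_R\to0,\tag{16}$$
uniformly in $z_0$.

Now put $z_0=\phi(y_1-i\delta)$ and let $\delta\downarrow0$. The second component of $\Gamma$ stays bounded. The first equals
$$\frac{A_1}{y-y_1+i\delta}+\frac{A_2}{y-y_2-i\kappa\delta+O(\delta^2)}+O_{L^2}(1),$$
where $A_1,A_2$ have nonzero limits. Both fractions have norm of order $\delta^{-1/2}$. For fixed $R>0$, the projection $\Pi_R$ annihilates the first and retains a proportion of the second that tends to $1$. So $\|\Pi_R\Gamma\|/\|\Gamma\|$ has a positive limit independent of $R$. This contradicts (16) and proves Theorem 2. ∎

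## 5. Proof of Theorem 3

Condition (1) says exactly that the four *edge maps*
$$h(\beta_Ly),\qquad h^{-1}(y)/\beta_R,\qquad h(\beta_Ry),\qquad h^{-1}(y)/\beta_L$$
are univalent from $S(\theta)$ to $S(1+\theta)$. The proof of (E) applies to them, with three consequences:

- Condition (1) persists when $\theta$ decreases.
- On closed substrips, each edge map is real affine at each end, up to a rapidly decaying error.
- The asymptotic slope $\beta_R/\beta_L$ is at most $1+1/\theta$. Hence $\theta_*\le\theta_{\rm BD}$.

By (7) and (9), it is enough to find the limit for $\theta>0$.

**The case $\theta>\theta_*$.** On the real axis, as $t\to\infty$,
$$\phi_t(y+h(-t))\to h(\beta_Ly),\qquad\phi_t(y)-h(t)\to h^{-1}(y)/\beta_R.$$
The other two edge maps arise in the same way from $\check\phi_t$, after reflection.

Suppose $\mathbb E\,e^{\theta\Sigma_t}$ is finite along a sequence $t\to\infty$. By Section 4, $\phi_t$ and $\check\phi_t$ are then univalent from $S(\theta)$ to $S(1+\theta)$. By the theorems of Montel and Hurwitz, so are the edge maps. This contradicts $\theta>\theta_*$. So the moment is infinite for all large $t$.

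**The case $0<\theta<\theta_*$.** Choose $\theta<\theta_0<\theta_1<\theta_2<\theta_*$. We treat $\phi_t$; the argument for $\check\phi_t$ is the same. Let $y\in\overline{S(\theta_2)}$ and let $t$ be large.

- If $\operatorname{Re}y\le1-t/(2\beta_L)$, then $h^{-1}(y)=\beta_Ly+\text{const}+o(1)$. So $\phi_t$ is holomorphic there and uniformly within $o(1)$ of a real translate of $h(\beta_Ly)$.
- If $\operatorname{Re}y\ge-1-t/(2\beta_L)$, then $h^{-1}(y)+t$ has bounded imaginary part and real part at least $t/2-O(1)$. Tameness and the two-constants theorem give $h(x)=x/\beta_R+\text{const}+o(1)$ in this region. So $\phi_t$ is holomorphic there and uniformly within $o(1)$ of $h^{-1}(y)/\beta_R$ plus a real constant.

The two extensions agree on the overlap. By the inequality in (E) for the edge maps, $\phi_t$ maps $S(\theta_2)$ into $S(1+\theta_2)$ for large $t$.

It is also injective on $S(\theta_1)$ for large $t$. Otherwise there are pairs $y_t\ne y_t'$ in that strip with equal images. Their distances are bounded, because $\phi_t$ is uniformly bi-Lipschitz on $\mathbb R$ and $\phi_t'$ is uniformly bounded on $S(\theta_1)$. Recentre at $\operatorname{Re}y_t$ and pass to a subsequence. The limit is a translate of an edge map or a nonconstant affine map, so it is univalent on $S(\theta_2)$. This contradicts Hurwitz's theorem.

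For real $y$ and every $n$,
$$|\phi_t'(y)-1|\le C_n\big(1+\operatorname{dist}(y,[h(-t),0])\big)^{-n}.$$
The two-constants theorem gives bounds of the same form on $\overline{S(\theta_0)}$. Koebe's distortion theorem bounds $1/\phi_t'$ there. So (13) yields $|F'_{\phi_t}(s)|\le Ct$ on $-\theta_0\le\operatorname{Im}s\le0$. The two-constants theorem now extends the convergence (8) into this strip. Hence
$$t^{-1}\log\mathbb E\,e^{\theta\Sigma_t}\to\Lambda(\theta).$$

If $\theta_*=\theta_{\rm BD}$, the limit is finite and smooth on an open interval containing $0$, and diverges at both ends. By convexity it is $+\infty$ everywhere else. The Gärtner–Ellis theorem [DZ, Theorem 2.3.6] gives the LDP with rate $I_{\rm BD}$.

**The tanh profile.** This profile is tame, $\theta_{\rm BD}=\tau_R/(\tau_L-\tau_R)$, and
$$h(x)=\frac{\tau_L+\tau_R}2\,x-\frac{\tau_L-\tau_R}2\,\ell\log\cosh\frac x\ell.$$
The singularities at $\pm i\pi\ell/2$ give $\theta_*\le\pi\ell\tau_R$.

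For $|v|<\pi/2$ we have $\operatorname{Im}\log\cosh(u+iv)=\arctan(\tanh u\tan v)$. Therefore
$$\tau_R\operatorname{Im}x\le\operatorname{Im}h(x)\le\tau_L\operatorname{Im}x\qquad(0<\operatorname{Im}x<\pi\ell/2).\tag{17}$$
On this convex region $\operatorname{Im}h'<0$, so $h$ is injective there. By (17) and reflection, $h$ is univalent on $S(\pi\ell)$. It is proper on closed substrips, so (17) also shows that its image contains $S(\pi\ell\tau_R)$.

For $\theta\le\pi\ell\tau_R$ we thus have univalent maps
$$h:S(\beta_R\theta)\to S(\beta_R\theta/\beta_L),\qquad h^{-1}:S(\theta)\to S(\beta_R\theta).$$
They satisfy (1) as soon as $\beta_R\theta\le\beta_L(1+\theta)$, that is, $\theta\le\theta_{\rm BD}$. Hence $\theta_*=\min\{\theta_{\rm BD},\pi\ell\tau_R\}$, which is the stated formula. ∎
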